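\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\U}{\mathcal U}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}\ \ }

\title{Zernike aberrations of a circular pupil are determined by one point-spread function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}\\
Foley and Butts showed in 1981 that a wavefront made of the nine lowest-order Zernike polynomials is determined by its point-spread function, apart from piston and the twin image. We remove the restriction on the order. We prove that (a)~every finite Zernike sum on the disk is determined in this sense among all smooth wavefronts, (b)~this remains true when the logarithm of the amplitude is an unknown polynomial, (c)~on a centrally obscured pupil, every finite Zernike sum is determined among all finite Zernike sums. No smallness or genericity is assumed. The proofs combine an expansion of the diffraction integral in two Bessel functions with differential Galois theory.

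\section{Introduction}\label{s1}

The wavefront of an imaging system with a circular pupil is usually specified as a finite sum
\begin{equation}\label{zern}
\varphi=\sum_{n,m}c_n^m Z_n^m,\qquad Z_n^m(\rho,\vartheta)=R_n^{|m|}(\rho)\,e^{im\vartheta},
\end{equation}
of circle polynomials, where $n-|m|\ge0$ is even. The real sums of this form are exactly the real polynomials in $x=(\rho\cos\vartheta,\rho\sin\vartheta)$. In lithography \cite{dirksen} and in astronomy \cite{hubble} the coefficients $c_n^m$ are measured by fitting them to images of a point source.

The pupil is $A_\eps=\{\eps\le|x|\le1\}$, where $0\le\eps<1$, and $D=A_0$ is the disk. A pupil function $f$, for instance $f=e^{i\varphi}$, has the diffraction integral
\begin{equation}\label{F}
F(\zeta)=\int_{A_\eps}f(x)\,e^{-i\zeta\cdot x}\,dx,\qquad \zeta\in\C^2,
\end{equation}
and its point-spread function (PSF) is $|F|^2$ on $\R^2$. To know the PSF is to know the optical transfer function, the autocorrelation of $f$. Janssen \cite{janssen} computed this autocorrelation in closed form from the Zernike expansion of $f$. We ask whether the passage from the wavefront to the transfer function can be reversed.

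Two changes of $f$ are never visible. One is piston, that is, multiplication by a constant of modulus 1. The other is the passage to the twin
\begin{equation}\label{twin}
\tilde f(x)=\overline{f(-x)},\qquad \tilde\varphi(x)=-\varphi(-x),
\end{equation}
which reverses the sign of the $c_n^m$ with $n$ even. The transform of $\tilde f$ is $F^*(\zeta)=\overline{F(\bar\zeta)}$. Two pupil functions $f$ and $g$, with transforms $F$ and $G$, have the same PSF if and only if
\begin{equation}\label{same}
FF^*=GG^*\quad\mbox{on }\C^2 .
\end{equation}

Further solutions of Eq.~(\ref{same}) arise when a factor of $F$ is replaced by its conjugate \cite{walther}. In two-dimensional discrete models this is impossible for almost every signal \cite{hayes}, and the recent uniqueness theorem for wavefront estimation in \cite{chimitt} is of this almost-sure kind. Such theorems say nothing about the thin family $f=e^{i\varphi}$ with $\varphi$ as in Eq.~(\ref{zern}). Within that family $F$ does factor. For defocus or spherical aberration it has infinitely many factors, and this gives the non-uniqueness for radial functions studied in \cite{huiser}, \cite{lawton}. Nor does knowledge of $|f|$ restore uniqueness for general supports, as the examples of Novikov and Xu \cite{nx2} show. On the positive side, Klibanov \cite{klibanov} has conditional uniqueness theorems for phase objects on a square. The closest result that we know is that of Foley and Butts \cite{foley}. For uniform amplitude and a phase built from the nine lowest-order circle polynomials, they showed that piston and the twin are the only ambiguities.

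In Section~\ref{s2} we state this conclusion for all orders and derive it from the results of the later sections. In Section~\ref{s3} we expand $F$ in two Bessel functions and show that its distant zeros form closed curves, the complex counterparts of the dark rings of the Airy pattern. In Section~\ref{s4} we show that a $g$ which shares almost all of these rings with $f$ is related to $f$ by a differential equation. In Section~\ref{s5} we prove that a smooth wavefront with the PSF of a polynomial wavefront is itself a polynomial. The main difficulty is to exclude that infinitely many rings are conjugated while infinitely many others are not. The rings can be so nearly real that conjugation changes no term of the asymptotic expansion of their positions. This is dealt with in Section~\ref{s6}. Section~\ref{s7} contains examples that delimit the results.

We use the following notation. We put $e_\theta=(\cos\theta,\sin\theta)$ and $F_\theta(\la)=F(\la e_\theta)$, so that $F_\theta(-\la)=F_{\theta+\pi}(\la)$. A star on a polynomial or a formal series conjugates its coefficients. Smooth means $C^\infty$ up to the boundary. Constants $c,C>0$ in estimates may depend on $f$, $g$ and $\eps$, but not on $\theta$.

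\section{Uniqueness of aberration retrieval}\label{s2}

The two main results are as follows.

\hd{Theorem 2.1.}Let $\Phi$ be a complex polynomial, and let $\Psi$ be a smooth complex function on $D$ whose real part is a polynomial. If $f=e^\Phi$ and $g=e^\Psi$ have the same PSF on the pupil $D$, then $g=cf$ or $g=c\tilde f$ with a constant $c$ of modulus 1.

In particular, if $\varphi$ is a real finite Zernike sum and $\psi$ is any smooth real function such that $e^{i\varphi}$ and $e^{i\psi}$ have the same PSF, then $\psi-\varphi$ or $\psi-\tilde\varphi$ is constant.

\hd{Theorem 2.2.}Let $0<\eps<1$, and let $\varphi$, $\psi$ be real polynomials. If $e^{i\varphi}$ and $e^{i\psi}$ have the same PSF on the pupil $A_\eps$, then $\psi-\varphi$ or $\psi-\tilde\varphi$ is constant.

\hd{Proof.}In Theorem~2.1, $g$ extends to an entire function of finite order on $\C^2$ by Theorem~5.1. The identity $gg^*=e^{2\re\Psi}$ on $D$ continues to $\C^2$, so $g$ has no zeros. It is therefore the exponential of a polynomial, and by continuity $\Psi$ is a polynomial. Thus in both theorems $f=e^\Phi$ and $g=e^\Psi$ with polynomials $\Phi$, $\Psi$.

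By Theorems~6.1 and 4.1, after replacing $g$ by $\tilde g$ if necessary, there are a polynomial $P$ and a compactly supported distribution $h$ such that
\begin{equation}\label{flip}
f\,1_{A_\eps}=P(-i\nabla)h,\qquad g\,1_{A_\eps}=P^*(-i\nabla)h .
\end{equation}
In the interior of the pupil it follows that $P^*(-i\nabla)f=P(-i\nabla)g$. This equation has the form
\begin{equation}\label{expo}
B_1e^{\Phi}=B_2e^{\Psi}
\end{equation}
with polynomials $B_1$, $B_2$. If $B_1$ were zero, then $P^*(-i\nabla)f$ would vanish in the whole plane, and
\[
\int_{A_\eps}|f|^2\,dx=\langle P(-i\nabla)h,\bar f\,\rangle=\bigl\langle h,\overline{P^*(-i\nabla)f}\,\bigr\rangle=0 ,
\]
which is absurd. Hence $e^{\Psi-\Phi}=B_1/B_2$ is rational, and $\Psi-\Phi$ is constant. By Eq.~(\ref{same}) the constant $g/f$ has modulus 1. \hfill$\Box$

\hd{Notes.}\\
{\bf 1.} A second image with a known defocus $t|x|^2$, $t\ne0$, removes the twin. Indeed, if $\psi-\varphi$ were not constant, then both $\psi-\tilde\varphi$ and $(\psi+t|x|^2)-(\tilde\varphi-t|x|^2)$ would be constant.

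\medskip\noindent
{\bf 2.} Finitely many pixels suffice. The real polynomials of degree at most $d$ that vanish at 0 form a space of dimension $N=d(d+3)/2$. For almost every choice of $\xi_1,\dots,\xi_{2N+1}\in\R^2$, the values $I_\varphi(\xi_j)$ of the PSF determine every $\varphi$ in this space up to its twin. This follows from Theorems~2.1 and 2.2 by Sontag's dimension count \cite{sontag}. The tuples $(\varphi,\psi,\xi_1,\dots,\xi_{2N+1})$ for which $I_\varphi\not\equiv I_\psi$, although they agree at all $\xi_j$, form an analytic set of dimension at most $2N+(2N+1)$. Its projection to the $(4N+2)$-dimensional space of the $\xi_j$ has measure zero. For such points $\xi_j$ and a bounded set of wavefronts, the {\L}ojasiewicz inequality \cite{bm} gives $C,\gamma>0$ with
\[
\min(\|\psi-\varphi\|,\|\psi-\tilde\varphi\|)\le C\max_j|I_\varphi(\xi_j)-I_\psi(\xi_j)|^\gamma .
\]

\noindent
{\bf 3.} We do not decide whether two smooth wavefronts on $D$, neither of them a polynomial, can have the same PSF in a non-trivial way. Under an explicit condition on the rim, Theorem~4.2 shows that this requires $F$ to have a polynomial factor.

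\section{Bessel expansion and zeros of the diffraction integral}\label{s3}

Let $f$ be smooth on $D$, and take $\eps=0$ for the moment. Integration along chords gives
\begin{equation}\label{radon}
F_\theta(\la)=\int_{-1}^1\sqrt{1-p^2}\,v(p)\,e^{-i\la p}\,dp,\qquad
v(p)=\int_{-1}^1 f\bigl(pe_\theta+t\sqrt{1-p^2}\,e_{\theta+\pi/2}\bigr)\,dt .
\end{equation}
The second integral is even in the square root, so $v$ is smooth in $(\theta,p)$ up to $p=\pm1$. We have $v(\pm1)=2f(\pm e_\theta)$. Cormack's formula (\cite{cormack}, or \cite{janssen}, Eq.~(9)) states that
\begin{equation}\label{cormack}
v(p)=\frac{2}{n+1}\,U_n(p)\,e^{im\theta}\qquad\mbox{for } f=Z_n^m ,
\end{equation}
where $U_n$ is the Chebyshev polynomial of the second kind. We put
\begin{equation}\label{E}
E_0(\la)=\frac{\pi J_1(\la)}{\la},\qquad E_1(\la)=\frac{\pi J_2(\la)}{\la}=-E_0'(\la).
\end{equation}
These are the values of the first integral in Eq.~(\ref{radon}) for $v=1$ and $v=ip$.

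\hd{Theorem 3.1.}There are formal series $\alpha=\sum_{j\ge0}a_j(\theta)\la^{-j}$ and $\beta=\sum_{j\ge0}b_j(\theta)\la^{-j}$, with $a_0\pm ib_0=2f(\pm e_\theta)$, whose partial sums $\alpha_N$, $\beta_N$ over $j<N$ satisfy
\begin{equation}\label{exp}
|F_\theta-\alpha_NE_0-\beta_NE_1|\le C_N|\la|^{-N}e^{|\im\la|},\qquad |a_N|+|b_N|\le C_N .
\end{equation}
If $f=e^\Phi$, where $\Phi$ is a polynomial of degree at most $d$ and $d\ge2$, one can take
\begin{equation}\label{gevrey}
C_N=C^{N+1}N^{sN},\qquad s=1-1/d<1 .
\end{equation}

\hd{Proof.}Write $v=A(v)+B(v)p+(1-p^2)v_1$, where $A(v)\pm B(v)=v(\pm1)$, and put $Tv=(1-p^2)v_1'-3pv_1$. Integration by parts gives
\[
F_\theta=A(v)E_0-iB(v)E_1+\frac1{i\la}\int_{-1}^1\sqrt{1-p^2}\,(Tv)(p)\,e^{-i\la p}\,dp .
\]
Iterating, we obtain Eq.~(\ref{exp}) with $C_N=2\sup_{\theta,p}|T^Nv|$ and
\begin{equation}\label{ab}
\alpha\pm i\beta=\sum_{j\ge0}(T^jv)(\pm1)\,(i\la)^{-j}.
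\end{equation}

For $f=e^\Phi$ the function $v$ is entire in $p$, and its maximum modulus $\|v\|_R$ on $|p|\le R$ is at most $C\exp(CR^d)$. For any entire $w$ and $R\ge2$ we have $|A(w)|\le\|w\|_R$ and, by Cauchy's estimate, $|B(w)|\le2\|w\|_R/R$. Hence $\|w_1\|_R\le6\|w\|_R/R^2$, and
\[
\|Tw\|_{R'}\le C\|w\|_R/(R-R'),\qquad 2\le R'<R .
\]
Going from $R$ to $R/2$ in $N$ equal steps gives $\|T^Nv\|_{R/2}\le(CN/R)^N\|v\|_R$. The choice $R=4N^{1/d}$ yields Eq.~(\ref{gevrey}). \hfill$\Box$

\medskip
For $\eps>0$ we subtract the transform of the inner disk. It has the expansion of Theorem~3.1, taken for $\eps^2f(\eps x)$ and evaluated at $\eps\la$. In either case $|F_\theta(\la)|\le C|\la|^{-3/2}e^{|\im\la|}$.

\hd{Theorem 3.2.}Assume that $\eps=0$ and $f$ is smooth without zeros on the rim, or that $\eps>0$ and $f=e^{i\varphi}$ with a real polynomial $\varphi$. There are constants $k_0$, $y_0$, $K$ and a smooth $2\pi$-periodic real function $x_0(\theta)$ for which the rectangles
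\[
S_k(\theta)=\{|\re\la-\pi k-x_0(\theta)|\le\pi/2,\ |\im\la|\le y_0\},\qquad k\ge k_0,
\]
have the following properties.

\smallskip\noindent
(a) $F_\theta$ has exactly one zero $\la_k(\theta)$ in $S_k(\theta)$. It is simple, and it is a real-analytic $2\pi$-periodic function of $\theta$.

\smallskip\noindent
(b) $|F_\theta(\la)|\ge ck^{-3/2}|\la-\la_k(\theta)|$ in $S_k(\theta)$, and $|F_\theta|\ge ck^{-3/2}$ on its boundary.

\smallskip\noindent
(c) Besides the $\la_k(\theta)$ and $-\la_k(\theta+\pi)$, the function $F_\theta$ has a bounded number of zeros, all in $|\la|<K$.

\smallskip\noindent
(d) Every interval $[R,R+1]$ with $R\ge K$ contains the radius of a circle about 0 that has distance at least $c$ from the zeros in (a) and their counterparts $-\la_k(\theta+\pi)$, and on which $|F_\theta(\la)|\ge c|\la|^{-3/2}e^{|\im\la|}$.

\hd{Proof.}The function $f(e_\theta)/f(-e_\theta)$ has winding number zero, so it equals $e^{2i\omega(\theta)}$ with $\omega$ smooth and periodic. By Eq.~(\ref{exp}) and Hankel's expansion, for $\re\la\ge0$,
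\begin{equation}\label{lead}
\la^{3/2}F_\theta(\la)=\kappa\sin(\la-\tfrac\pi4-\omega)-\sqrt\eps\,\kappa'\sin(\eps\la-\tfrac\pi4-\omega')+O(e^{|\im\la|}/|\la|).
\end{equation}
Here $\kappa=2\sqrt{2\pi}f(-e_\theta)e^{i\omega}\ne0$, and the second term is absent for $\eps=0$. For $\eps>0$ both $\omega$ and $\omega'$ are real and $|\kappa'|=|\kappa|$.

Put $x_0=\pi/4+\re\omega$. On the vertical sides of the rectangles the first sine has modulus $\cosh\im(\la-\omega)$. There, and also for $|\im\la|\ge y_0$ with $y_0$ large, the first term exceeds the second in modulus by $ce^{|\im\la|}$. Rouch\'e's theorem and the implicit function theorem give (a). The minimum principle, applied to $F_\theta(\la)/(\la-\la_k)$, gives (b). The left half-plane is covered by passing to $\theta+\pi$. The number of zeros in a fixed disk is bounded by compactness in $\theta$, which gives (c). Finally, a bounded number of zeros have their modulus near $[R,R+1]$, and (d) follows from the lower bounds just proved. \hfill$\Box$

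\medskip
We call the closed curve $\{\la_k(\theta)e_\theta\}\subset\C^2$ the $k$-th \emph{ring} of $F$. If Eq.~(\ref{same}) holds, then $GG^*$ vanishes on each ring. By analyticity in $\theta$, \emph{at least one of $G$ and $G^*$ vanishes on the whole ring.}

\section{Pupil functions with the same point-spread function}\label{s4}

In this section $f$ is as in Theorem~3.2, and $g$ is smooth on $D$ and has the same PSF as $f$ on the pupil $A_\eps$.

\hd{Theorem 4.1.}If $G$ vanishes on all but finitely many rings of $F$, then Eq.~(\ref{flip}) holds for some polynomial $P$ and some distribution $h$ supported in $D$.

\hd{Proof.}The quotient $G_\theta/F_\theta$ has at most $M$ poles, with $M$ independent of $\theta$, and it is bounded on the circles of Theorem~3.2(d). So it is rational of degree at most $M$. For every real $\zeta\ne0$ there is thus a non-zero vector $(p_j,q_j)_{0\le j\le M}$ with
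\begin{equation}\label{kron}
\Bigl(\sum_jp_jt^j\Bigr)G(t\zeta)=\Bigl(\sum_jq_jt^j\Bigr)F(t\zeta),\qquad t\in\C .
\end{equation}
Comparing powers of $t$ gives a homogeneous linear system whose coefficients are polynomials in $\zeta$. Its minors of order $2M+2$ vanish on $\R^2$, hence identically. So it has a non-zero solution in polynomials $p_j(\zeta)$, $q_j(\zeta)$. The $p_j$ are not all zero, and by fixing a suitable $t\ne0$ we see that $G/F$ is rational on $\C^2$.

Write $G/F=Q/P$ in lowest terms. Eq.~(\ref{same}) gives $QQ^*=PP^*$, so $Q$ is $P^*$ times a constant of modulus 1. We absorb the constant by changing the phase of $P$. Then $F/P=G/P^*$ is holomorphic outside the finite set of common zeros of $P$ and $P^*$, and is therefore entire. By Malgrange's division theorem (\cite{hormander}, Theorem~7.3.2), an entire quotient of the transform of a distribution supported in $D$ by a polynomial is again such a transform. This gives $h$. \hfill$\Box$

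\medskip
For the disk we introduce the formal series
\begin{equation}\label{W}
W_\theta=\alpha\beta^*-\alpha^*\beta .
\end{equation}
Simple conditions for $W_\theta\ne0$ are given in Subsection~\ref{s71}.

\hd{Theorem 4.2.}Let $\eps=0$ and $W_\theta\ne0$ for some $\theta$. Then one of $G$, $G^*$ vanishes on all but finitely many rings of $F$. Consequently Eq.~(\ref{flip}) holds for $g$ or for $\tilde g$.

\hd{Proof.}Fix this $\theta$, and let $\alpha_g$, $\beta_g$ be the series of $g$. No non-trivial linear combination of $\cos^2x$, $\cos x\sin x$, $\sin^2x$ tends to 0 as $x\to\infty$. We may therefore compare the coefficients of $E_0^2$, $E_0E_1$, $E_1^2$ in Eq.~(\ref{same}), order by order in $1/\la$. With indeterminates $X$, $Y$ this gives
\[
(\alpha X+\beta Y)(\alpha^*X+\beta^*Y)=(\alpha_gX+\beta_gY)(\alpha_g^*X+\beta_g^*Y)
\]
over the field $\C((1/\la))$. After replacing $g$ by $\tilde g$ if necessary, unique factorization gives $(\alpha_g,\beta_g)=\gamma\,(\alpha,\beta)$ with $\gamma\gamma^*=1$.

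In horizontal strips we have the asymptotic expansions
\begin{equation}\label{cross}
\alpha F_\theta^*-\alpha^*F_\theta\sim W_\theta E_1,\qquad \beta F_\theta^*-\beta^*F_\theta\sim-W_\theta E_0 ,
\end{equation}
and $|E_0|+|E_1|\ge c|\la|^{-3/2}$ for large $|\la|$. Hence $|F_\theta^*(\la_k)|\ge ck^{-N}$ for some $N$ and all large $k$. Since $G_\theta^*\sim\gamma^*F_\theta^*$, also $G_\theta^*(\la_k)\ne0$ for large $k$. So it is $G$ that vanishes on these rings. \hfill$\Box$

\hd{Note.}Pairs of the form (\ref{flip}) were used by Novikov and Xu \cite{nx1} to construct ambiguities. Theorem~4.2 is a converse for smooth pupil functions on the disk.

\section{Analytic continuation of the second pupil function}\label{s5}

The next theorem makes no assumption on the amplitude of $g$.

\hd{Theorem 5.1.}Let $\eps=0$ and $f=e^\Phi$, where $\Phi$ is a polynomial of degree at most $d$ and $d\ge2$. Every smooth $g$ with the same PSF extends to an entire function of order at most $d$ on $\C^2$.

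\hd{Proof.}\emph{Step 1.} We show that, after replacing $g$ by $\tilde g$ if necessary,
\begin{equation}\label{small}
|G_\theta(\la_k(\theta))|\le C\exp(-ck^{1/s}),\qquad k\ge k_0 .
\end{equation}
If some $W_\theta$ is non-zero, this follows from Theorem~4.2. So assume that $W_\theta=0$ for all $\theta$. Take $\la=\la_k(\theta)$ and $N=\lfloor ck^{1/s}\rfloor$, with $c$ small and $k$ large. By Eq.~(\ref{gevrey}), the remainders in Eq.~(\ref{exp}) for $F_\theta$ and $F_\theta^*$ are $O(e^{-N})$. Also $\alpha_N=a_0+O(1/k)$ and $\beta_N=b_0+O(1/k)$. The expression $\alpha_N\beta_N^*-\alpha_N^*\beta_N$ contains only the powers $\la^{-j}$ with $N\le j<2N$, so it too is $O(e^{-N})$.

Now use Eq.~(\ref{cross}) with these partial sums. Since $|a_0|+|b_0|\ge c$, we get
\[
|F_\theta(\bar\la_k)|=|F_\theta^*(\la_k)|\le Ce^{-N}.
\]
Theorem~3.2(b) then gives $|\la_k-\bar\la_k|\le Ck^{3/2}e^{-N}$. The function $G_\theta$ vanishes at $\la_k$ or at $\bar\la_k$, and its derivative is bounded in the strip. This proves Eq.~(\ref{small}).

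\medskip
\emph{Step 2.} Fix $\theta$ and a circle as in Theorem~3.2(d) with radius in $[K,K+1]$. Let $\nu$ be the measure $(2\pi i)^{-1}(G_\theta/F_\theta)(\mu)\,d\mu$ on this circle, together with the point masses $G_\theta(\mu)/F_\theta'(\mu)$ at the zeros $\mu$ of $F_\theta$ outside it. As $1/(1-s)=d$, Eq.~(\ref{small}) and Theorem~3.2(b) give
\begin{equation}\label{nu}
\int e^{R|\mu|}\,d|\nu|(\mu)\le C\exp(CR^d),\qquad R\ge0 .
\end{equation}
Outside the circle,
\begin{equation}\label{ML}
\frac{G_\theta(\la)}{F_\theta(\la)}=c_\theta+\int\frac{d\nu(\mu)}{\la-\mu},\qquad |c_\theta|\le C .
\end{equation}
Indeed, the integral removes all principal parts of the left-hand side, and what remains is entire and bounded on the circles of Theorem~3.2(d). For every entire function $w$ we have
\begin{equation}\label{orth}
\int w(\mu)F_\theta(\mu)\,d\nu(\mu)=0 ,
\end{equation}
because $G_\theta$ is entire and the point masses lie at zeros of $F_\theta$. The same is true for $w(\mu)=e^{i\mu}/(\la-\mu)$ if $\la$ is outside the circle and is not a zero.

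Let $u=\sqrt{1-p^2}\,v$ be the Radon transform of $f$ in Eq.~(\ref{radon}), and let $u_g=\sqrt{1-p^2}\,v_g$ be that of $g$. A direct computation gives
\[
\int_{-1}^1\Bigl(i\int_{-1}^pe^{i\mu(p-q)}u(q)\,dq\Bigr)e^{-i\la p}\,dp=\frac{F_\theta(\la)-e^{i(\mu-\la)}F_\theta(\mu)}{\la-\mu}.
\]
We integrate this against $\nu$ and use Eqs.~(\ref{ML}) and (\ref{orth}). By uniqueness of the Fourier transform,
\begin{equation}\label{volt}
u_g(p)=c_\theta u(p)+i\int_{\pm1}^pr(p-q)\,u(q)\,dq,\qquad r(\tau)=\int e^{i\mu\tau}\,d\nu(\mu),
\end{equation}
for $-1<p<1$, at first with the lower limit $-1$. The lower limit $+1$ gives the same value, by Eq.~(\ref{orth}) with $w=e^{i\mu p}$. By Eq.~(\ref{nu}), $r$ is entire and $|r(\tau)|\le C\exp(C|\tau|^d)$.

\medskip
\emph{Step 3.} Take the lower limit $-1$ in Eq.~(\ref{volt}) and substitute $q=-1+t(1+p)$. We obtain
\[
v_g(p)=c_\theta v(p)+\frac{i(1+p)}{\sqrt{1-p}}\int_0^1r(p-q)\,\sqrt t\,\sqrt{1-q}\;v(q)\,dt .
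\]
This continues $v_g$ to $\C\setminus[1,\infty)$, with the bound $C\exp(C|p|^d)$ for $\re p\le0$. The lower limit $+1$ continues $v_g$ to $\C\setminus(-\infty,-1]$, with the same bound for $\re p\ge0$. The two domains have connected intersection. Hence $v_g$ is entire, and $|v_g(p)|\le C\exp(C|p|^d)$ uniformly in $\theta$.

Expand $g=\sum g_n^mZ_n^m$. By Eq.~(\ref{cormack}), $2g_n^m/(n+1)$ is the coefficient of $U_n(p)e^{im\theta}$ in the orthogonal expansion of $v_g$. The Taylor polynomial of $v_g$ of degree $n-1$ does not contribute to this coefficient. Cauchy's estimate on $|p|=2n^{1/d}$ therefore gives $|g_n^m|\le C^{n+1}n^{-n/d}$. The explicit form of the radial polynomials gives $|Z_n^m(x)|\le C^n(1+|x|)^n$ on $\C^2$. So the Zernike series of $g$ converges on $\C^2$ to a function of order at most $d$. \hfill$\Box$

\section{Common factors of solutions of linear differential equations}\label{s6}

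We call a function of $\la$ \emph{holonomic} if it satisfies a non-trivial linear differential equation with coefficients in $\C(\la)$. For $f=e^\Phi$ the functions $F_\theta$ are holonomic, see Appendix~A. We show that, as far as its zeros are concerned, $F_\theta$ behaves as a prime among holonomic functions. Factorization theory of this kind began with Ritt's work on exponential sums \cite{ritt}; for Bessel functions see \cite{fr}. The use of the Galois group to study multiplicative relations between holonomic functions follows Singer \cite{singer}.

\hd{Theorem 6.1.}Let $\Phi$, $\Psi$ be polynomials, with $\Phi$ purely imaginary if $\eps>0$. If $f=e^\Phi$ and $g=e^\Psi$ have the same PSF on $A_\eps$, then one of $G$, $G^*$ vanishes on all but finitely many rings of $F$.

\hd{Proof.}If $G$ or $G^*$ does not vanish on a whole ring, it has finitely many zeros on that ring. Fix a direction $\theta$ that avoids all these countably many zeros, and omit $\theta$ from the notation. It suffices to prove that one of $G$, $G^*$ vanishes at $\la_k$ for all large $k$.

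\medskip
\emph{Step 1: a common factor.} We work with functions that are meromorphic in some half-plane $\re\la>\la_0$. They contain an algebraic closure $\Bbbk$ of $\C(\la)$. They also contain the Picard--Vessiot ring $\mathcal R$ over $\Bbbk$ of an equation satisfied by $F,F^*,G,G^*$. This is the ring generated by a fundamental system, its derivatives and the inverse Wronskian. Its elements are holonomic, and each is holomorphic in some such half-plane.

Since $\Bbbk$ is algebraically closed, $\mathcal R$ is isomorphic to the coordinate ring of a connected linear algebraic group over $\Bbbk$ (\cite{vdps}, Theorem~1.28 and Corollary~1.38). Such a ring is normal and has a finite divisor class group (\cite{kklv}, Proposition~4.5). Let $\ell$ be the order of this group, and choose $U\in\mathcal R$ with divisor $\ell\min(\operatorname{div}F,\operatorname{div}G)$. Put $V=F^\ell/U$. By Eq.~(\ref{same}),
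\[
\operatorname{div}V=\ell\max(0,\operatorname{div}F-\operatorname{div}G)\le\ell\operatorname{div}G^* .
\]
Therefore
\begin{equation}\label{UV}
F^\ell=UV,\qquad U,\ V,\ G^\ell/U,\ (G^*)^\ell/V\in\mathcal R .
\end{equation}
It remains to show that one of $U$, $V$ vanishes at all large $\la_k$.

\medskip
\emph{Step 2: dominant parts.} An \emph{exponent} is a polynomial $Q$ in a fractional power of $\la$ without constant term. Let $\U$ be the ring of finite sums of formal expressions
\[
e^{Q(\la)}\la^a(\log\la)^jw(\la),
\]
where $a\in\C$ and $w$ is a formal Puiseux series in $1/\la$. It is an integral domain whose fraction field has constants $\C$. Its units are the expressions $e^Q\la^aw$ with $w\ne0$. Every linear differential equation over the Puiseux series has a full system of solutions in $\U$ (\cite{vdps}, Section~3.2).

By the Hukuhara--Turrittin theorem (\cite{wasow}, Theorem~19.1), in a narrow sector around the positive axis we have a finite sum $U=\sum_Qe^QU_Q$. Each $U_Q$ has a non-zero asymptotic expansion $\hat U_Q\in\U$ free of exponentials, and each $e^Q\hat U_Q$ solves the equation of $U$. The same holds for $V$.

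Consider a non-zero $\hat H\in\U$ whose exponents all have the same real part $q$ on a given ray. We call $\hat H$ the \emph{dominant part} of a function $H$ on that ray if, for every $N$, sufficiently long truncations of $\hat H$ approximate $H$ within $O(e^q|\la|^{-N})$. Dominant parts are unique. To see this, note that the leading terms of $e^{-q}\hat H$ have the form
\[
x^b(\log x)^j\sum_lc_l\,e^{i\tau_l(x)},\qquad x=|\la|,
\]
where the $\tau_l$ are distinct real combinations of $\log x$ and positive powers of $x$. The last sum does not tend to 0, since its mean square with respect to $dx/x$ is $\sum|c_l|^2$. As $\U$ is a domain, the dominant part of a product is the product of the dominant parts.

Choose $\eta>0$ such that the rays $\arg\la=\pm\eta$ lie in the sector and $\eta\deg Q<\pi/2$ for all exponents $Q$ of $U$ and $V$. We also require that the difference of two distinct exponents of $U$, or of $V$, has a leading term with non-zero real part on both rays. Then $U$ and $V$ have single dominant exponents $Q_U^\pm$, $Q_V^\pm$ on these rays. The dominant exponent of $F$ there is $\mp i\la$, so
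\[
Q_U^\pm+Q_V^\pm=\mp i\ell\la .
\]
The differences $Q_U^+-Q_U^-$ and $Q_V^+-Q_V^-$ thus add up to $-2i\ell\la$. Their leading terms cannot cancel, since each has positive real part on the upper ray. So both have degree at most 1.

Replace $U$, $V$ by $e^{-Q_U^+}U$, $e^{Q_U^+}V$. They remain holonomic, with the same zeros and the same product. Now all four dominant exponents have degree at most 1. An exponent of larger degree has a leading term with negative real part on both rays, hence also between them, and its contribution is negligible in horizontal strips. An exponent of degree at most 1 satisfies $Q(\la)-Q(\re\la)=O(1)$ in such strips. It follows that the dominant parts $\hat U$, $\hat V$ on the positive axis describe $U$, $V$ uniformly in the strip $|\im\la|\le y_0$. We have
\begin{equation}\label{formal}
\hat U\hat V=\hat F^\ell .
\end{equation}

We next describe $\hat F$. The function $E_0$ solves $y''+3y'/\la+y=0$. Its Hankel expansion is $y_++y_-$, where the formal solutions $y_\pm$ are $\la^{-3/2}e^{\pm i\la}$ times power series in $1/\la$. By Theorem~3.1,
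\begin{equation}\label{Fhat}
\hat F=\hat F_++\hat F_-+\hat F_{\rm in},\qquad \hat F_\pm=\alpha y_\pm-\beta y_\pm' .
\end{equation}
The term $\hat F_{\rm in}$ comes from the inner disk. It is built in the same way from $y_\pm(\eps\la)$, and it is zero if $\eps=0$. The $\hat F_\pm$ are units of $\U$, since their leading coefficients are non-zero multiples of $f(\mp e_\theta)$.

\medskip
\emph{Step 3: the factors in Eq.~(\ref{formal}) are powers of $\hat F$, up to units.} Let $\K$ be the set of Laurent series $\sum w_j\la^{-j}$ in $1/\la$ for which $|w_j|\le C^jj^{sj}$ for some $C$ and all $j\ge1$. Gevrey series are stable under differentiation, multiplication and substitution into convergent power series. So $\K$ is a differential field containing $\C(\la)$, and a Laurent series whose square is in $\K$ is itself in $\K$. By Eq.~(\ref{gevrey}), $\K$ contains $\alpha$, $\beta$ and the corresponding coefficients in $\hat F_{\rm in}$. On the other hand, by \cite{as}, 9.2.28, the product $y_+y_-$ is a non-zero multiple of
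\begin{equation}\label{M2}
\la^{-3}\sum_{j\ge0}\frac{1\cdot3\cdots(2j-1)}{2\cdot4\cdots2j}\;\frac{\prod_{l=1}^j(4-(2l-1)^2)}{(2\la)^{2j}} .
\end{equation}
The coefficient of $\la^{-2j-3}$ has modulus at least $c^j(2j)!$. Since $s<1$, we conclude that $(y_+y_-)^2\notin\K$.

Take a linear equation over $\K$ that has $\hat U$, $\hat V$, $y_\pm(\la)$ and, if $\eps>0$, $y_\pm(\eps\la)$ among its solutions in $\U$. Let $\mathcal G$ be its Galois group. The Wronskian of $y_+$ and $y_-$ lies in $\K$, so $\mathcal G$ acts on their span through an algebraic subgroup $\Gamma_1$ of $SL_2(\C)$. For every character $\chi$ of the additive group of exponents, the map $e^Q\mapsto\chi(Q)e^Q$ defines an element of $\mathcal G$. Hence $\Gamma_1$ contains the diagonal torus. It is not contained in the normalizer of this torus, for otherwise $(y_+y_-)^2$ would be fixed by $\mathcal G$ and would lie in $\K$. So the Lie algebra of $\Gamma_1$ contains an off-diagonal root vector. By symmetry we may suppose that it is the one sending $y_+$ to $y_-$.

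If $\eps>0$, consider the image $\Gamma$ of $\mathcal G$ in $SL_2\times SL_2$, where the second factor acts on the $y_\pm(\eps\la)$. The elements $\chi$ act by conjugation on the four root vectors with the weights $\chi(\pm2i\la)$ and $\chi(\pm2i\eps\la)$, and trivially on the diagonal matrices. These five characters are distinct. The Lie algebra of $\Gamma$ is the sum of its weight components, so it contains our root vector with zero second component.

In both cases there is thus a $\sigma\in\mathcal G$ with
\[
\sigma y_+=y_++y_-,\qquad \sigma y_-=y_-,\qquad \sigma\hat F_{\rm in}=\hat F_{\rm in},
\]
which acts trivially on the $y_\pm(\eps\la)$. Its unipotent part has the same action on all the Bessel solutions, so we may take $\sigma$ unipotent. Then $\sigma^t\hat U=\hat U(t)$ and $\sigma^t\hat V=\hat V(t)$ for $t\in\mathbb Z$, with polynomials $\hat U(t),\hat V(t)\in\U[t]$. Applying $\sigma^t$ to Eq.~(\ref{formal}) gives the polynomial identity
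\begin{equation}\label{key}
\hat U(t)\,\hat V(t)=(\hat F+t\hat F_-)^\ell=\hat F_-^{\,\ell}\,(t+\hat F/\hat F_-)^\ell .
\end{equation}
By unique factorization over the fraction field of $\U$, each factor on the left is its leading coefficient times a power of $t+\hat F/\hat F_-$. The two leading coefficients lie in $\U$ and their product is a unit, so both are units. At $t=0$ we get
\begin{equation}\label{prime}
\hat U=\hat w\,\hat F^m,\qquad \hat V=\hat w^{-1}\hat F^{\ell-m},
\end{equation}
with a unit $\hat w$ and an integer $m$, $0\le m\le\ell$.

\medskip
\emph{Step 4: zeros.} Interchanging $U$ and $V$ if necessary, assume $m\ge1$. A truncation $w$ of the unit $\hat w$ has no zeros far out in the strip. For any $N$, a sufficiently long truncation gives $U/w=F^m+O(|\la|^{-N})$ in the strip. On the boundary of $S_k$ we have $|F|\ge ck^{-3/2}$. By Rouch\'e's theorem, $U$ has $m$ zeros in $S_k$ for all large $k$. They are zeros of $F^\ell=UV$, so they lie at $\la_k$. In view of Eq.~(\ref{UV}), this completes the proof. \hfill$\Box$

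\section{Examples}\label{s7}

\subsection{The rim condition of Theorem 4.2}\label{s71}

Put $a=\alpha+i\beta$ and $b=\alpha-i\beta$, so that $aa^*-bb^*=-2iW_\theta$. By Eq.~(\ref{ab}), the constant term of this series is $4|f(e_\theta)|^2-4|f(-e_\theta)|^2$. So Theorem~4.2 applies whenever the amplitude on the rim is not even.

Now let $f=e^{i\varphi}$ with $\varphi$ real and smooth. Taylor expansion at the rim gives
\[
(Tv)(\pm1)=\tfrac32\bigl(v'(\pm1)-B(v)\bigr),\qquad v'(1)=\tfrac23(2\partial_\rho-\partial_\vartheta^2)f(e_\theta).
\]
The coefficient of $1/\la$ in $-2iW_\theta$ is then $4\tau(\theta)+4\tau(\theta+\pi)$, where
\[
\tau(\theta)=(2\partial_\rho-\partial_\vartheta^2)\varphi(e_\theta)=\sum_{n,m}n(n+2)\,c_n^m\,e^{im\theta}.
\]
Hence Theorem~4.2 applies as soon as $\sum_nn(n+2)c_n^m\ne0$ for one even $m$. This holds on an open and dense set of smooth wavefronts. It fails for odd wavefronts, and also for balanced ones such as $Z_4^0-3Z_2^0$. These are covered by Theorem~2.1 because Section~\ref{s6} needs no condition on $W_\theta$.

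\subsection{Arbitrary amplitude}

Let $f=e^{it\rho^2}$ on $D$, with $t\ne0$ real. Then $F$ is a function of $\zeta\cdot\zeta$, and the $\la_k$ do not depend on $\theta$. By Subsection~\ref{s71} and the proof of Theorem~4.2, $F^*$ does not vanish on the distant rings, so $\la_k$ is not real for large $k$. Take $P=\zeta\cdot\zeta-\la_k^2$ for one such $k$. Then $F/P$ is the transform of a radial function $h$ supported in $D$. It solves $(-\Delta-\la_k^2)h=f$ there, so it is smooth on $D$. The function
\[
g=f+(\la_k^2-\bar\la_k^2)\,h
\]
has the transform $FP^*/P$. It is smooth, has the same PSF as $f$, and is a multiple of neither $f$ nor $\tilde f$. This is the radial ambiguity of \cite{huiser}. It shows that some restriction on the amplitude of $g$ is necessary, even for pure defocus.

\subsection{Wavefronts with a dislocation}

The functions $e^{i\vartheta}e^{it\rho^2}$ and $e^{-i\vartheta}e^{it\rho^2}$, $t\ne0$, have modulus 1 and are mirror images of each other. Their PSFs are radial, hence equal. The twin of the first is $-e^{-i\vartheta}e^{-it\rho^2}$, which is not a multiple of the second. This familiar ambiguity in the sign of a vortex shows that uniqueness does not extend to all pairs of discontinuous wavefronts.

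\section*{A\quad The differential equation for $F_\theta$}

We verify that $F_\theta$ is holonomic when $f=e^\Phi$. Sums of holonomic functions are holonomic, so we may take $\eps=0$. After a rotation, the Radon transform is $u=I_0$, where
\[
I_j(p)=\int_{-b}^by^je^{\Phi(p,y)}\,dy,\qquad b=\sqrt{1-p^2}.
\]
The $I_j$ and the two functions $e^{\Phi(p,\pm b)}$ span a vector space over $\C(p,b)$ that is stable under $d/dp$. This space has finite dimension. That is clear if $\partial_y\Phi=0$. If $\partial_y\Phi$ has degree $l\ge0$ in $y$, then integrating $\partial_y(y^je^\Phi)$ expresses $I_{j+l}$ through integrals of lower index and boundary terms.

Hence $Lu=0$ on $(-1,1)$ for a non-zero differential operator $L$ with polynomial coefficients. Extend $u$ by zero. Then $Lu$ is a distribution supported at $\pm1$, so $(1-p^2)^NLu=0$ on $\R$ for some $N$. The Fourier transform of this equation is a non-trivial equation with polynomial coefficients for $F_\theta$.

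\end{document}
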